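\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fr}{\mathfrak}
\def\tr{\mathrm{tr}}
\def\rk{\mathrm{rk}\,}
\def\Ad{\mathrm{Ad}}
\def\ri{\mathrm{i}}
\def\bC{\mathbb{C}}
\def\bT{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\QED{\emph{Q.E.D.}}
\begin{document}

\begin{center}
{\Large\bf Poisson-Lie Kazhdan-Kostant-Sternberg reduction\\[2pt]
at an arbitrary value of the moment map}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er and Klim\v c\'\i k derived the trigonometric Ruijsenaars-Schneider model by reducing the Heisenberg double of $U(n)$ at a special value of the moment map. We treat every compact connected Lie group and every value. The reduced system is shown to be globally isomorphic to the corresponding reduction of the cotangent bundle. On every symplectic stratum it is degenerately integrable, with a rank that we compute, and it is Liouville integrable by means of real-analytic integrals. We also find all values for which the diagonal gauge covers the whole reduced phase space.
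\end{abstract}

\section{Introduction}

Many integrable particle systems are reductions of free motion on a Lie group. Kazhdan, Kostant and Sternberg \cite{KKS} obtained the Sutherland model in this way from $T^*U(n)$. Feh\'er and Klim\v c\'\i k \cite{FK} replaced the cotangent bundle by the Heisenberg double and obtained the trigonometric Ruijsenaars-Schneider model. Their main theorem solves the moment map constraint
\be
\Lambda(K)=\nu \label{constraint}
\ee
for one family of values $\nu=\nu(x)$. The solution gives a global model of the reduced phase space, on which the free Hamiltonians are Liouville integrable.

In this paper, we shall study (\ref{constraint}) for an arbitrary compact connected group $G$ and an arbitrary $\nu$. The reduced space then carries spin degrees of freedom and is in general a union of symplectic strata.

Let us recall what is known. Feh\'er \cite{F19} described the part of the reduced space where the particle positions are regular. Degenerate integrability was proved on generic symplectic leaves in \cite{F24}, and on all leaves of a dense open subset of the Poisson quotient in \cite{FF}. For the reductions of $T^*G$, which are the spin Sutherland models, degenerate integrability and Liouville integrability at generic orbits are due to Reshetikhin \cite{Re} and to Li and Nie \cite{LN}, respectively. General results on integrability after reduction can be found in \cite{Zu,Ho}. The problem of arbitrary orbits and arbitrary strata is raised in \cite[Section 2]{F19}, where it is suggested that certain traces always supply enough constants of motion. Recently, Chen, Jiang, Reshetikhin and Xiao \cite{CJRX} treated the strata for $T^*SU(3)$. Ma and Zhang \cite{MZ} treated $T^*SU(n)$ over a dense set of simple spectra of the Lax matrix.

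We shall remove the restrictions on the group, the orbit and the stratum, for the Heisenberg double and for the cotangent bundle alike. Theorem 1 gives the exact range of validity of the parametrization used in \cite{FK}. Theorems 2 and 3, our main results, hold without any condition. Theorem 2 provides a single symplectomorphism that identifies all the Poisson-Lie reductions with their ordinary counterparts, together with their Hamiltonians and constants of motion. Theorem 3 establishes degenerate and Liouville integrability on every stratum and gives the rank.

Theorem 2 builds on the linearization theory of Ginzburg and Weinstein \cite{GW}, Alekseev \cite{Al}, and Alekseev, Meinrenken and Woodward \cite{AMW}. The last of these papers shows that linearization respects products and identifies reduced spaces. Here we have to keep track of the dynamics on a non-compact phase space, and we do this with the method of Euler-like vector fields \cite{BLM}. The commuting integrals in Theorem 3 come from the argument shift of Mishchenko and Fomenko \cite{MF}, and we count them by Bolsinov's method \cite{Bol}. The main difficulty is that a stratum might lie entirely in the locus where these integrals degenerate. We show that this never happens.

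The paper is organized as follows. Section 2 describes the free motion. In Section 3, we state the three theorems and draw consequences. The proofs occupy Sections 4, 5 and 6, and Section 7 contains a discussion.

\section{Poisson-Lie symmetric free motion on a compact group}

Let $G$ be a compact connected Lie group, realized as a subgroup of $U(n)$, with Lie algebra $\fr g$ and maximal torus $\bT$. Put $\fr p=\ri\fr g$, identified with $\fr g^*$ by the pairing $\Im\tr$. Let $B=AN$ be the Iwasawa subgroup of $G^\bC$ belonging to a choice of positive roots. Every $K\in G^\bC$ has unique decompositions $K=b_Lg_R^{-1}=g_Lb_R^{-1}$ with $b_{L,R}\in B$ and $g_{L,R}\in G$. The Heisenberg double is $G^\bC$ with the symplectic form
\be
\omega_+=\tfrac12\Im\tr(db_Lb_L^{-1}\wedge dg_Lg_L^{-1})+\tfrac12\Im\tr(db_Rb_R^{-1}\wedge dg_Rg_R^{-1}).
\label{omega}
\ee
We use the following standard facts, for which see \cite{FK} and \cite[Sections 3 and 4]{F19}.

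(F1) $B$ is a Poisson-Lie group. Its symplectic leaf $\cO_\nu$ through $\nu$ consists of those $b$ for which $bb^\dagger$ is $G$-conjugate to $\nu\nu^\dagger$. In the coordinate $\frac12\ln(bb^\dagger)\in\fr p$, the linear part of its Poisson structure is the Lie-Poisson structure.

(F2) The map $(b_L,b_R):G^\bC\to B\times B$ is Poisson, and hence so is $\Lambda:=b_Lb_R$.

(F3) $\Lambda$ is the moment map of the quasi-adjoint action $\eta\triangleright K=\eta Kk^{-1}$, where $k\in G$ is defined by $\eta b_L\in Bk$. It maps each orbit onto a leaf of $B$. The Hamiltonian vector fields of the functions of $\Lambda$ span the tangent spaces of the orbits.

We shall work with the variables
\be
g:=g_R,\qquad L=e^{2X}:=(K^\dagger K)^{-1}=b_Rb_R^\dagger,\qquad Y:=g^{-1}Xg,
\ee
where $X\in\fr p$. Then $b_L^\dagger b_L=e^{-2Y}$. The maps $b\mapsto bb^\dagger$ and $b\mapsto b^\dagger b$ are analytic diffeomorphisms from $B$ onto $\exp\fr p$. Therefore $(g,X)$ identifies $G^\bC$ with
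$$M:=G\times\fr p,$$
and the pair $(b_L,b_R)$ is related to $(X,Y)$ by a diffeomorphism.

In these variables $\eta$ acts by $(g,X)\mapsto(kgk^{-1},kXk^{-1})$. Every $k\in G$ occurs, as one sees by decomposing $b_Lk^{-1}=\eta^{-1}b$ with $b\in B$. Thus \emph{the quasi-adjoint orbits are the orbits of conjugation on $M$}. The isotropy groups of the two actions are also conjugate. Indeed, write $b_L=ue^{-Y}$ with $u\in G$. If $k$ fixes $(g,X)$, then the corresponding $\eta$ is $b_Lkb_L^{-1}=uku^{-1}$.

The free Hamiltonians and their constants of motion form the algebras
\begin{align*}
\fr H&:=\{h(X)\mid h\in C^\infty(\fr p)^G\},\\
\fr F&:=\{f(X,Y)\mid f\in C^\infty(\fr p\times\fr p)\}\cap C^\infty(M)^G.
\end{align*}
The flow of $h(X)$ keeps $X$ and $Y$ fixed and is given by $g(t)=e^{\ri t\nabla h(X)}g(0)$.

The manifold $M$ is also the cotangent bundle of $G$. Put $m_t(g,X)=(g,tX)$. For small $X$ we have $b_R=1+\beta(X)+O(X^2)$, $b_L=1-\beta(Y)+O(X^2)$ and $g_L=g^{-1}+O(X)$, where $\beta$ is linear and $\beta(X)-X\in\fr g$. Inserting this in (\ref{omega}) gives
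\be
\lim_{t\to0}t^{-1}m_t^*\omega_+=\tfrac12\Im\tr(dY\wedge g^{-1}dg+dX\wedge dg\,g^{-1})
=d\,\Im\tr(X\,dg\,g^{-1})=:\omega_0.
\label{limit}
\ee
This is the canonical form of $T^*G$, for which conjugation has the moment map
$$J:=X-Y.$$

\section{The reduction}

For $\nu\in B$, put $\mu=\frac12\ln(\nu\nu^\dagger)$ and let $O_\mu\subset\fr p$ be its $G$-orbit. The two reduced phase spaces are
$$P(\nu):=\Lambda^{-1}(\cO_\nu)/G,\qquad P_0(\mu):=J^{-1}(O_\mu)/G.$$
The first is the space of solutions of (\ref{constraint}) modulo the isotropy group of $\nu$. The \emph{strata} of these spaces are the connected components of the sets of orbits of a fixed isotropy type. The strata of $P_0(\mu)$ are symplectic manifolds, whose Poisson brackets are induced by that of $C^\infty(M)^G$ \cite{SL}.

We begin with the diagonal gauge. For $G=U(n)$, let $\mathcal C\subset\bT$ be a set of representatives of the regular conjugacy classes. For $T\in\mathcal C$ and $S\in N$, define $\cN(T,S)\in N$ by
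\be
\cN(T,S)_{jl}=\sum_{j=j_0<\dots<j_m=l}\ \prod_{i=1}^m\frac{S_{j_{i-1}j_i}T_{j_i}}{T_l-T_{j_{i-1}}},\qquad j<l.
\label{N}
\ee

{\bf Theorem 1.} \emph{(i) Let $G=U(n)$, $n\ge2$, and $\det\nu=1$ (otherwise (\ref{constraint}) has no solution). Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $\mu$. Every solution of (\ref{constraint}) lies on the orbit of a point
\be
\cN(T,S)\,a\,T^{-1},\qquad T\in\mathcal C,\quad a\in A,\quad S\in\cO_\nu\cap N,
\label{slice}
\ee
if and only if
\be
\mu_2<0\quad\hbox{or}\quad\mu_{n-1}>0.
\label{sign}
\ee
In that case all isotropy groups of solutions equal the center, and (\ref{slice}) gives a bijection between $P(\nu)$ and $\mathcal C\times A\times(\cO_\nu\cap N)/\bT$.}

\emph{(ii) If $\fr g$ is simple and not of type $A$, then for every $\nu$ there is a solution whose component $g$ is not regular.}

For the value $\nu(x)$ of \cite{FK}, the eigenvalues of $\mu$ are $(n-1)x/2$, once, and $-x/2$, repeated $n-1$ times. Hence (\ref{sign}) holds. Moreover, $\cO_\nu\cap N$ is then a single $\bT$-orbit by \cite[Lemma 1]{FK}, and we recover the cross section found there. For general $\nu$, the parametrization of the part with regular $g$ is due to \cite{F19}. The new point is the criterion for this part to be everything.

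Outside this range one needs a description that does not diagonalize $g$.

{\bf Theorem 2.} \emph{For every compact connected $G$ there are real-analytic diffeomorphisms $\Psi:M\to M$ and $\gamma:\fr p\to B$ such that $\gamma(\xi)\gamma(\xi)^\dagger$ is $G$-conjugate to $e^{2\xi}$ for all $\xi$, and:}

\emph{(i) $\Psi^*\omega_+=\omega_0$ and $\Lambda\circ\Psi=\gamma\circ J$;}

\emph{(ii) $\Psi$ maps every $G$-orbit onto a $G$-orbit of the same isotropy type;}

\emph{(iii) $\Psi^*$ fixes every element of $\fr H$, and $\Psi^*\fr F=\fr F$.}

Consequently, for all $\nu$ at once, $\Psi$ induces a homeomorphism $P_0(\mu)\to P(\nu)$ that maps strata symplectically onto strata and intertwines the free flows. Every spin Ruijsenaars-Schneider type system of \cite{F19} is thus globally isomorphic to a spin Sutherland system.

To state the last theorem, we say that a family of functions has \emph{functional dimension} $m$ if its differentials span an $m$-dimensional space at every point of a dense open set. Let $\Sigma$ be a stratum of $P_0(\mu)$, or its image in $P(\nu)$. Choose a point $(g,X)$ representing a point of the stratum of $P_0(\mu)$, and let $H$ be its isotropy group, with Lie algebra $\fr h$. Put
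$$\fr c:=\{\xi\in\fr g\mid\Ad_h\xi=\xi\ \ \forall h\in H\},\qquad d:=\dim(\fr h\cap\fr c).$$
Then $\ri J(g,X)\in\fr c$. Let $\fr c_1,\dots,\fr c_s$ be those simple ideals of $\fr c$ in which this element has a non-zero component, and let $O_i\subset\fr c_i$ be the adjoint orbit of that component.

{\bf Theorem 3.} \emph{For every $G$, every $\nu$ and every stratum $\Sigma$ of $P(\nu)$ or of $P_0(\mu)$, the following statements hold.}

\emph{(i) With $\ell:=d+\sum_i\rk\fr c_i$, the functional dimensions of $\fr H$ and $\fr F$ on $\Sigma$ are $\ell$ and $\dim\Sigma-\ell$, where
\be
\dim\Sigma=2d+\sum_i\dim O_i.
\label{dim}
\ee
Thus the free Hamiltonians form a degenerate integrable system of rank $\ell$ on $\Sigma$. The real and imaginary parts of the traces of words in $L$ and $g^{-1}Lg$ already have functional dimension $\dim\Sigma-\ell$.}

\emph{(ii) Define $I_{kj}$ by $\tr(X+zJ)^k=\sum_jI_{kj}z^j$ for $1\le k\le n$. The real-analytic functions $I_{kj}\circ\Psi^{-1}\in\fr F$ Poisson commute with each other and with $\fr H$, and they have complete flows. Their functional dimension on every stratum $\Sigma$ of $P(\nu)$ is $\frac12\dim\Sigma$. The same holds for the polynomials $I_{kj}$ on the strata of $P_0(\mu)$.}

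Part (i) confirms the suggestion made in \cite{F19}. In part (ii), one finite family works for all orbits and all strata. Its analyticity matters, since merely smooth completions of degenerate integrable systems exist for general reasons \cite{BJ}.

For example, let $G=U(n)$ and decompose $\bC^n=\bigoplus_{i=1}^d\bC^{m_i}\otimes\bC^{n_i}$ into pairwise inequivalent irreducible representations $\bC^{n_i}$ of the pair $(g,X)$. Then $H=\prod_iU(m_i)$ and $\fr c=\bigoplus_i\fr u(n_i)$. On a block with $n_i>1$, the matrix $J$ is traceless, and it is non-zero by irreducibility. Hence $\ell=\sum_in_i$.

{\bf Corollary.} \emph{If $\fr g$ is simple and $\nu\ne1$, then $P(\nu)$ has an open stratum of dimension $\dim\cO_\nu$ on which $\ell=\rk\fr g$.}

{\bf Proof.} A generic point of the flag manifold $O_\mu$ has the center of $G$ as its isotropy group in $\bT$. It also lies in all Weyl translates of the big cell, so the closure of its $\bT^\bC$-orbit contains all $\bT$-fixed points. By \cite[Theorem 2]{At}, the projection of this orbit to $\ri\,\mathrm{Lie}(\bT)$ is the interior of the convex hull of the Weyl orbit, which contains $0$. Hence there is a $\xi\in O_\mu$ with zero projection whose isotropy group in $\bT$ is the center. Take $g\in\bT$ with centralizer $\bT$ and solve $X-g^{-1}Xg=\xi$. The isotropy group of $(g,X)$ is the center, so its stratum is open, $\fr c=\fr g$ and $d=0$. Now apply Theorem 3. \QED

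\section{The proof of Theorem 1}

For $T\in\bT$, $a\in A$ and $\cN\in N$, the point $K=\cN aT^{-1}$ has $b_L=\cN a$ and $b_R=Tb_L^{-1}T^{-1}$. Hence, as in \cite{FK},
\be
\Lambda(\cN aT^{-1})=\cN T\cN^{-1}T^{-1}.
\label{comm}
\ee

{\bf Lemma 1.} \emph{Let $N'\subset N$ be a closed connected subgroup normalized by $\bT$. If $\Ad_T$ has no non-zero fixed vector in its Lie algebra, then $\cN\mapsto\cN T\cN^{-1}T^{-1}$ is a bijection of $N'$.}

{\bf Proof.} Solve successively modulo the terms of the lower central series. Each step is a linear equation with the invertible operator $1-\Ad_T$. \QED

We also need a consequence of Kostant's non-linear convexity theorem \cite{Ko}. For a compact semisimple group $G'$ with Iwasawa subgroup $A'N'$, every double coset $G'bG'$ in its complexification meets $N'$. Indeed, the logarithms of the $A'$-components of the double coset fill the convex hull of a Weyl orbit, and this contains $0$.

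{\bf Proof of Theorem 1.} Let $G=U(n)$. A solution with regular $g$ is equivalent to one with $g=T\in\mathcal C$. By (\ref{comm}), the constraint then says that $a$ is arbitrary and that $\cN=ST\cN T^{-1}$ for some $S\in\cO_\nu\cap N$. In components,
$$(T_l-T_j)\cN_{jl}=\sum_{j<m\le l}S_{jm}T_m\cN_{ml},$$
and iteration gives (\ref{N}). The remaining gauge transformations are conjugations by $\bT$. They fix $T$ and $a$ and conjugate $S$. It remains to decide when $g$ is regular for all solutions.

Assume (\ref{sign}). We have
$$\Lambda\Lambda^\dagger-1=b_L(L-g^{-1}Lg)b_L^\dagger.$$
So the Hermitian form $L-g^{-1}Lg$ is definite on a hyperplane, and it cannot vanish on a two-dimensional subspace. But it vanishes on every eigenspace of $g$. Hence $g$ is regular. If a non-scalar unitary matrix commuted with $g$ and $L$, then $\bC^n$ would be the orthogonal sum of two non-zero subspaces invariant under $g$ and $L$. The form would vanish on the span of two eigenvectors of $g$, one from each subspace. Hence the isotropy group is the center.

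Assume next that $\mu_2\ge0\ge\mu_{n-1}$. Then the Hermitian form $e^{2\mu}-1$ vanishes on some two-dimensional subspace. For $n\ge4$, take one null vector in the span of the eigenvectors numbered $1,n$ and another in the span of those numbered $2,n-1$. For $n=3$ use $\mu_2=0$, and for $n=2$ use $\mu=0$. Thus there is a $b\in\cO_\nu$ such that the lower right $2\times2$ block of $bb^\dagger$ is the unit matrix. The same block of $b$ is then the unit matrix, and the upper left block of $b$ has determinant $1$. Multiplying $b$ on both sides by suitable elements of $SU(n-2)$, we obtain from Kostant's theorem an $S\in\cO_\nu\cap N$ with $S_{n-1,n}=0$. Apply Lemma 1 to the subgroup $N'$ defined by the vanishing of this entry, and to a $T$ whose only pair of equal entries is $T_{n-1}=T_n$. By (\ref{comm}), we get a solution with non-regular $g$. This proves (i).

If $\fr g$ is simple and not of type $A$, then $G$ has a proper connected semisimple subgroup $G'\supset\bT$ \cite{BS}. We may take $\nu\in A$, and Kostant's theorem for $G'$ gives an $S\in\cO_\nu\cap N'$. Choose a root $\alpha$ of $G$ that is not a root of $G'$. No root of $G'$ is proportional to $\alpha$. Hence some $T\in\bT$ with $e^\alpha(T)=1$ is regular in $G'$. Lemma 1 and (\ref{comm}) give a solution with $g=T$. \QED

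\section{The proof of Theorem 2}

We use the theorem of Ginzburg and Weinstein \cite{GW}: \emph{there is a Poisson diffeomorphism $\gamma$ from $\fr p\simeq\fr g^*$ onto $B$ such that $\gamma(\xi)\gamma(\xi)^\dagger$ is $G$-conjugate to $e^{2\xi}$.} It can be chosen real-analytic, for instance as the restriction of Boalch's holomorphic monodromy map \cite{Bo}. On the center of $\fr p$ one takes the exponential map.

The linear part of $\xi\mapsto\frac12\ln(\gamma(\xi)\gamma(\xi)^\dagger)$ is a Poisson automorphism of $\fr p$ that preserves every orbit. After composing $\gamma$ with its inverse, we may assume that this linear part is the identity. By (F2), the maps
$$\Pi:=(\gamma^{-1}(b_L),\gamma^{-1}(b_R)):M\to\fr p\times\fr p,\qquad \Phi:=\gamma^{-1}\circ\Lambda:M\to\fr p$$
are Poisson for $\omega_+$. They satisfy
\be
\Pi=(-Y,X)+O(X^2),\qquad\Phi=J+O(X^2),
\label{lin}
\ee
and the two components of $\Pi$ are conjugate to $-X$ and $X$, respectively. We denote by $E$ the Euler vector field, both along the fibers of $M\to G$ and on $\fr p\times\fr p$.

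{\bf Lemma 2.} \emph{There are real-analytic vector fields $V$ on $M$ and $W$ on $\fr p\times\fr p$ such that $V$ vanishes at $X=0$ and
$$\cL_V\omega_+=\omega_+,\qquad V\Phi=\Phi,\qquad V\Pi=W\circ\Pi.$$
Moreover, $W(y)=y+O(y^2)$, and $Wf=Ef$ for every $G\times G$-invariant function $f$.}

{\bf Proof.} Call a vector field \emph{admissible} if it is analytic, vanishes at $X=0$ and satisfies $\cL_V\omega_+=\omega_+$. The pull-back of $\omega_+$ to $\{X=0\}$ is zero. Hence $\theta=\int_0^1t^{-1}m_t^*(\iota_E\omega_+)\,dt$ is a primitive of $\omega_+$ that vanishes at the points of $\{X=0\}$. The equation $\iota_{V_0}\omega_+=\theta$ defines an admissible field $V_0$.

Suppose that a compact connected group acts analytically on $(M,\omega_+)$ and preserves $\{X=0\}$, with a moment map $F$ that vanishes there. Then the average $V'$ of an admissible field is admissible, and
\be
V'F=F.
\label{av}
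\ee
Indeed, apply $\cL_{V'}$ to the moment map equation. Since $V'$ commutes with the generators of the action, we get $d(V'F)=dF$, and both sides of (\ref{av}) vanish at $X=0$.

We use this twice. First, the Poisson map $\Pi$ generates an action of $\fr g\oplus\fr g$. It preserves the function $\tr X^2$, which is the pull-back of a Casimir function and has compact level sets. So the action is complete. The center is generated by elements of $\fr H$ that are linear in $X$, whose flows translate $g$ by central elements of $G$. Hence the action integrates to an action of a compact group. Averaging $V_0$, we obtain an admissible $V_1$ with $V_1\Pi=\Pi$.

Second, $\Phi=\phi\circ\Pi$, where $\phi(\xi,\eta)=\gamma^{-1}(\gamma(\xi)\gamma(\eta))$ is a Poisson map. The maps $\Phi$ and $\phi$ generate actions of $\fr g$ on $M$ and on $\fr p\times\fr p$, and $\Pi$ intertwines them. The second action is tangent to the $G\times G$-orbits, and the first preserves $\tr X^2$, so both are complete. The center acts trivially, because the central component of $\phi$ is that of $\xi+\eta$, which is a Casimir function. Thus both actions integrate to actions of one compact group. Let $V$ and $W$ be the averages of $V_1$ and $E$. Then $V\Phi=\Phi$ by (\ref{av}), and $V\Pi=W\circ\Pi$ by equivariance. The last two assertions hold because the action on $\fr p\times\fr p$ fixes the origin and all $G\times G$-invariant functions. \QED

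{\bf Proof of Theorem 2.} By Lemma 2 and (\ref{lin}), the $G$-component of $V$ is $O(X)$ and its $\fr p$-component is $X+O(X^2)$. Therefore
$$U_t:=t^{-1}(m_t^*V-E),\qquad W_t(y):=t^{-2}(W(ty)-ty)$$
extend analytically to $t=0$. For a function or differential form $\alpha$ on $M$, put $\alpha^t=t^{-k}m_t^*\alpha$. We have $t\partial_t\alpha^t=\cL_E\alpha^t-k\alpha^t$, and hence
\be
t(\partial_t+\cL_{U_t})\alpha^t=t^{-k}m_t^*(\cL_V\alpha-k\alpha).
\label{moser}
\ee

If $p$ is an invariant homogeneous polynomial of degree $k$ on $\fr p$, then $Vp(X)=kp(X)$ by Lemma 2. So (\ref{moser}) gives $U_tp(X)=0$. In particular, $U_t$ is tangent to the compact level sets of $\tr X^2$. Its flow $\Psi_t$, with $\Psi_0=\mathrm{id}$, therefore exists on all of $M$ for $0\le t\le1$, and it fixes every element of $\fr H$. Similarly, $W_t$ is tangent to spheres and has a global flow $\psi_t$. We set $\Psi:=\Psi_1$.

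Now take $k=1$ and $\alpha=\omega_+$ or $\alpha=\Phi$ in (\ref{moser}). The right-hand side vanishes. With (\ref{limit}) and (\ref{lin}), this gives
\be
\Psi_t^*\omega_+^t=\omega_0,\qquad\Phi^t\circ\Psi_t=J,
\label{pull}
\ee
and $t=1$ proves (i).

The dilations $m_t$ commute with conjugation. By (F3), the $\omega_+^t$-Hamiltonian vector fields of the components of $\Phi^t$ therefore span the tangent spaces of the $G$-orbits, for every $t\in[0,1]$. By (\ref{pull}), $\Psi_t$ preserves this distribution. The orbits are compact and connected, so $\Psi_t$ maps orbits onto orbits.

Fix an orbit $\Omega$ and a time $t_0$. Let $\rho$ be the equivariant projection of a tubular neighbourhood of $\Psi_{t_0}(\Omega)$. For $t$ close to $t_0$, the map $\rho\circ\Psi_t|_\Omega$ is a diffeomorphism. Hence $\rho:\Psi_t(\Omega)\to\Psi_{t_0}(\Omega)$ is an equivariant diffeomorphism. The isotropy type is thus independent of $t$, which proves (ii).

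Finally, for $\alpha=\Pi$ and $k=1$, equation (\ref{moser}) reads $(\partial_t+U_t)\Pi^t=W_t\circ\Pi^t$. Therefore $\Pi\circ\Psi=\psi_1(-Y,X)$. Since $\Pi$ is related to $(X,Y)$ by a diffeomorphism of $\fr p\times\fr p$, the map $\Psi^*$ preserves the set of smooth functions of $(X,Y)$. Together with (ii), this completes the proof of (iii). \QED

\section{The proof of Theorem 3}

By Theorem 2, we may work on $(M,\omega_0)$. In this section we identify $\fr p$ with $\fr g$ through multiplication by $\ri$. We write $\langle\cdot,\cdot\rangle$ for the invariant scalar product and for its complex bilinear extension. An element used as a subscript denotes its centralizer.

Fix a point with isotropy group $H$ and moment map value $\mu$. Let $C$ be the connected group with Lie algebra $\fr c$, and put $r=\rk\fr c$. The algebra $\fr z_0:=\fr h\cap\fr c$ is central in $\fr c$ and has dimension $d$. The points with isotropy group exactly $H$ form an open subset of $Z_G(H)\times\fr c$. Let $Q$ be the semialgebraic set of those among them that satisfy $J=\mu$.

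At $(g,X)\in Q$ we have $Y=X-\mu$. The map $\sigma:=\Ad_g|_{\fr c}$ is an orthogonal automorphism, and
\be
\sigma\fr c_Y=\fr c_X,\qquad\fr c_X\cap\ker(1-\sigma)=\fr c_Y\cap\ker(1-\sigma)=\fr z_0.
\label{free}
\ee
For a variation with $g^{-1}\delta g=\xi\in\fr c$ and $\delta X\in\fr c$, we have
\be
\delta J=(1-\sigma^{-1})\delta X-[Y,\xi].
\label{dJ}
\ee
By (\ref{free}), the image of this linear map is the orthogonal complement of $\fr z_0$ in $\fr c$. Hence $Q$ is a manifold of dimension $\dim\fr c+d$. It maps submersively to the strata of type $H$, and the kernel of the differential is tangent to the $C_\mu$-orbits \cite{SL}. These orbits have dimension $\dim\fr c_\mu-d$. Thus
$$\dim\Sigma=\dim\fr c-\dim\fr c_\mu+2d,$$
which is (\ref{dim}). The image of $Q$ is open in these strata and the initial point was arbitrary. It therefore suffices to compute the functional dimensions \emph{generically} on $Q$, that is, on a dense open subset.

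Let $\pi:Q\to\fr c$ be the map $(g,X)\mapsto X$. Since $[Y,\fr c]=\fr c_Y^\perp$, equations (\ref{free}) and (\ref{dJ}) give
\be
(\mathrm{im}\,d\pi)^\perp=\cR:=(1-\sigma)\fr c_Y\subset\fr c_X+\fr c_Y,\qquad\dim\cR=\dim\fr c_X-d.
\label{R}
\ee
The next three lemmas all rest on one idea. If $\pi$ maps an open set into a degeneracy locus, then the normal space of that locus must fit inside $\cR$. We shall use that the isotropy type of the value of a continuous map into a representation of a compact group is generically locally constant.

{\bf Lemma 3.} \emph{Generically on $Q$, the element $X$ is regular in $\fr c$.}

{\bf Proof.} Work where the $C$-isotropy type of $X$ is locally constant. The normal space to the set of elements of this type is $\fr s:=[\fr c_X,\fr c_X]$. Hence $\fr s\subset\cR$. Put
$$\fr e:=\{\eta\in\fr c_Y\mid\eta-\sigma\eta\in\fr s\}.$$
For $\eta\in\fr e$, both $\sigma\eta$ and $\eta$ lie in $\fr c_X$. It follows that $\fr e$ is a subalgebra. Let $a\eta$ and $b\eta$ be the orthogonal projections of $\eta$ and $\sigma\eta$ to $\fr s$. Then $a,b:\fr e\to\fr s$ are homomorphisms that vanish on $\fr z_0$. The map $a-b=1-\sigma$ is onto $\fr s$, and its kernel is $\fr z_0$ by (\ref{free}).

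The elements $\eta$ and $\sigma\eta$ have the same norm and the same component in the center of $\fr c_X$. Therefore $|a\eta|=|b\eta|$, and so $\ker a=\ker b=\fr z_0$. Thus $a$, $b$ and $a-b$ all induce bijections $\fr e/\fr z_0\to\fr s$. Then $ba^{-1}$ is an automorphism of $\fr s$ without non-zero fixed vectors. A non-zero compact semisimple Lie algebra has no such automorphism \cite{BM}, so $\fr s=0$. \QED

From now on we assume that $X$, and hence $Y$, is regular.

{\bf Lemma 4.} \emph{Generically on $Q$, the algebra $\fr k:=\fr c_X\cap\fr c_Y=\fr c_X\cap\fr c_\mu$ has dimension $r-\sum_i\rk\fr c_i$.}

{\bf Proof.} Decompose $\fr c=\fr c^{\fr k}\oplus\fr m$, where $\fr c^{\fr k}$ is the centralizer of $\fr k$ and $\fr m=[\fr k,\fr c]$ is its orthogonal complement. The algebras $\fr c_X$ and $\fr c_Y$ are Abelian and contain $\fr k$. Hence $\cR\subset\fr c^{\fr k}$, which means that $\fr m\subset\mathrm{im}\,d\pi$.

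Where the $C_\mu$-isotropy type of $X$ is locally constant, we also have $\mathrm{im}\,d\pi\subset[\fr c_\mu,X]+\fr c^{\fr k}$. Both $\mathrm{ad}_X$ and $\mathrm{ad}_\mu$ preserve our decomposition. Projecting to $\fr m$, we get $\fr m\subset[\fr c_\mu\cap\fr m,X]$. Comparison of dimensions shows that $\fr m\subset\fr c_\mu$.

The subalgebra generated by $\fr m$ is normalized by $\fr c^{\fr k}$ and by $\fr m$, so it is an ideal. It commutes with $\mu$, and therefore contains none of $\fr c_1,\dots,\fr c_s$. Hence $\fr k$ lies in the ideal $\fr c'$ complementary to $\bigoplus_i\fr c_i$. Since $\mu$ commutes with $\fr c'$, we conclude that $\fr k=\fr c_X\cap\fr c'$. This is a Cartan subalgebra of $\fr c'$. \QED

For part (ii), consider the skew forms
$$\Omega_z(\xi,\eta)=\langle X+z\mu,[\xi,\eta]\rangle\quad(z\in\bC),\qquad\Omega_\infty(\xi,\eta)=\langle\mu,[\xi,\eta]\rangle$$
on $\fr c^\bC$. Their kernels are the centralizers of $X+z\mu$ and $\mu$, and their minimal corank is $r$. Let $\cD$ be the sum of the kernels of dimension $r$. The Jordan-Kronecker normal form of a skew pencil \cite{Th} has the following standard consequences, as in \cite{Bol}.

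(P1) For every $z_0\in\bC\cup\{\infty\}$, the space $\cD\cap\ker\Omega_{z_0}$ has dimension $r$ and is the limit of $\ker\Omega_z$ as $z\to z_0$. Any $\dim\fr c+1$ kernels of dimension $r$, at distinct values of $z$, span $\cD$.

(P2) Suppose that $\Omega_z$ has corank $r$ for all $z\in\bC$, and that the restriction of $\Omega_0$ to $\ker\Omega_\infty$ has corank $r$. Then $\dim\cD=r+\frac12\rk\Omega_\infty$.

Indeed, there are $r$ Kronecker blocks. A block of size $2k+1$ contributes $k+1$ to $\dim\cD$ and $2k$ to the rank of each form. The hypotheses of (P2) say that $\Omega_\infty$ vanishes on all the Jordan blocks.

Taking $z=0$ and $z=-1$, we see from (\ref{R}) that
\be
\cR\subset\cD.
\label{RD}
\ee

{\bf Lemma 5.} \emph{Generically on $Q$, we have $\dim\cD=r+\frac12(\dim\fr c-\dim\fr c_\mu)$.}

{\bf Proof.} We verify the two hypotheses of (P2). The set of points of $Q$ at which some $X+z\mu$ is non-regular is semialgebraic. Suppose that it has an interior point. Up to conjugacy, there are finitely many pairs consisting of a Levi subalgebra of $\fr c^\bC$ and a nilpotent element $e$ in it. By semialgebraic choice and generic smoothness \cite{BCR}, we can therefore find an open subset of $Q$ on which
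$$Z:=X+z\mu=\Ad_k(\zeta+e)$$
is non-regular. Here $z\in\bC$, $k\in C^\bC$ and $\zeta$ depend smoothly on the point, $e$ is fixed, and $\zeta$ is semisimple with a fixed Levi subalgebra containing $e$ as its centralizer.

At a point of this set, let $\fr l$ be the centralizer of the semisimple part of $Z$, and let $\fr z$ be the center of $\fr l$. Differentiation gives
$$\mathrm{im}\,d\pi\subset[\fr c^\bC,Z]+\fr z+\bC\mu.$$
Taking orthogonal complements and using (\ref{R}) and (\ref{RD}), we obtain
$$\fr c^\bC_Z\cap\fr z^\perp\cap\mu^\perp\subset\cD.$$

We also have $\fr z\subset\cD$. To see this, note that the action map $C^\bC\times\fr l\to\fr c^\bC$ is a submersion at $(1,Z)$. For small $\epsilon\ne0$, the regular element $Z+\epsilon\mu$ thus lies in $\Ad_{k(\epsilon)}\fr l$, where $k(\epsilon)\to1$. Its centralizer contains $\Ad_{k(\epsilon)}\fr z$ and is contained in $\cD$. Now let $\epsilon\to0$.

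The scalar product is non-degenerate on $\fr z$, so $\fr c^\bC_Z=\fr z\oplus(\fr c^\bC_Z\cap\fr z^\perp)$. Hence $\cD\cap\fr c^\bC_Z$ has codimension at most one in $\fr c^\bC_Z$. By (P1), $\dim\fr c^\bC_Z\le r+1$. But $\dim\fr c^\bC_Z-r$ is even, so $Z$ is regular. This contradiction establishes the first hypothesis.

The kernel of $\Omega_0$ on $\fr c_\mu$ is the centralizer $\fr f\subset\fr c_\mu$ of the orthogonal projection of $X$ to $\fr c_\mu$. Where the $C_\mu$-isotropy type of this projection is locally constant, $[\fr f,\fr f]$ is orthogonal to $\mathrm{im}\,d\pi$. Hence $[\fr f,\fr f]\subset\cD\cap\fr c^\bC_\mu$. By (P1), the latter space is a limit of centralizers of regular elements, and so it is Abelian. As $[\fr f,\fr f]$ is semisimple, it vanishes. Thus $\dim\fr f=r$, which is the second hypothesis. \QED

{\bf Lemma 6.} \emph{(a) If every level set of a smooth map $F'$ meets only finitely many level sets of a smooth map $F$, then generically $\rk dF'\ge\rk dF$.}

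\emph{(b) For a closed subgroup $C\subset U(n)$, a $U(n)$-orbit in $\fr u(n)^m$ meets $\fr c^m$ in finitely many $C$-orbits.}

{\bf Proof.} For (a), compare the dimensions of the level sets where both ranks are locally constant. Part (b) is Richardson's argument \cite{Ri}. If $X_j\in\fr c$ and $[\xi,X_j]\in\fr c$ for all $j$, then these brackets do not change when $\xi$ is replaced by its projection to $\fr c$. So the $C$-invariant polynomials are constant along smooth curves in the intersection. The intersection is a finite union of connected manifolds, being a real algebraic set, and the invariant polynomials separate $C$-orbits. \QED

{\bf Proof of Theorem 3.} Formula (\ref{dim}) was proved above. On $Q$, the elements of $\fr H$ are $C$-invariant functions of $X$. The gradients of such functions lie in $\fr c_X$, and those of the $C$-invariant polynomials span it. By (\ref{R}), the differentials of these polynomials on $Q$ span a space of dimension $r-\dim(\fr c_X\cap\cR)$. Now $\fr c_X\cap\cR=(1-\sigma)\fr k$, so by (\ref{free}) and Lemma 4 this dimension is generically
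$$r-\dim\fr k+d=\ell.$$
By Lemma 6, the functions $\tr X^k$ attain the same rank. Hence $\fr H$ has functional dimension $\ell$.

On $Q$, the elements of $\fr F$ are $C_\mu$-invariant functions of $X$. Where the $C_\mu$-isotropy type of $X$ is locally constant, the $C_\mu$-invariant polynomials have the largest rank possible for such functions, namely
$$\dim\mathrm{im}\,d\pi-\dim[\fr c_\mu,X]=(\dim\fr c-r+d)-(\dim\fr c_\mu-\dim\fr k)=\dim\Sigma-\ell.$$
The traces of finitely many words in $e^{2X}$ and $e^{2Y}$, formed from the original Hermitian matrices, determine the pair $(X,Y)$ up to $U(n)$-conjugacy \cite{Pr}. On $Q$ they therefore determine $X$ up to finitely many $C_\mu$-orbits, and by Lemma 6 they attain this rank. The same is true of the traces of words in $X$ and $Y$. Hence $\fr F$ has functional dimension $\dim\Sigma-\ell$.

Theorem 2 transfers the statements about $\fr H$ and $\fr F$ to $P(\nu)$. There, too, the traces of words in $L$ and $g^{-1}Lg$ determine $(X,Y)$ up to finitely many $G$-orbits. By Lemma 6, they have the same functional dimension as $\fr F$. This proves (i).

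For (ii), recall that $(-Y,X)$ is a Poisson map for $\omega_0$. Let $p,q$ be invariant polynomials on $\fr g$, and let $\xi,\eta$ be their gradients at $X+zJ$ and $X+wJ$. The Poisson bracket of $p(X+zJ)$ and $q(X+wJ)$ is a linear combination of $\langle X,[\xi,\eta]\rangle$ and $\langle J,[\xi,\eta]\rangle$. Both numbers vanish for $z\ne w$, because $[\xi,\eta]$ is orthogonal to $X+zJ$ and to $X+wJ$. By continuity, the bracket vanishes for $z=w$ as well. So the $I_{kj}$ commute with each other and with $\fr H$. Their flows preserve the compact level sets of $\tr X^2$ and are complete.

Finally, consider on $Q$ the functions $p(X+z\mu)$, where $p$ runs over generators of the $C$-invariant polynomials and $z=0,1,\dots,\dim\fr c$. Generically, all these $X+z\mu$ are regular, as shown in the proof of Lemma 5. By (P1), the gradients then span $\cD\cap\fr c$. By (\ref{R}), (\ref{RD}) and Lemma 5, the rank of these functions on $Q$ is
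$$\dim\cD-\dim\cR=\tfrac12(\dim\fr c-\dim\fr c_\mu)+d=\tfrac12\dim\Sigma.$$
The $I_{kj}$ determine the spectrum of every $X+z\mu$. By Lemma 6, their generic rank is therefore at least $\frac12\dim\Sigma$. It cannot be larger, since they commute. Theorem 2 carries the result over to $P(\nu)$. \QED

\section{Discussion and outlook}

Theorem 3 shows that the free Hamiltonians alone are Liouville integrable on a stratum precisely when $\dim O_i=2\,\rk\fr c_i$ for all $i$. The only non-zero orbits of compact simple Lie algebras with this property are the projective spaces in $\fr{su}(m)$. The orbits used in \cite{KKS,FK} are thus the building blocks of all spinless strata, for every group. On all other strata, part (ii) of the theorem supplies the missing commuting integrals.

Our notion of degenerate integrability is the one of \cite{F24,FF}, applied to each stratum separately. The notion used in \cite{CJRX,MZ} asks in addition for a global Hausdorff quotient. We make no claim of that kind, and \cite{MZ} shows that it can fail on the unrestricted reduced space.

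The map $\Psi$ is obtained by averaging and by integrating a vector field. We have no closed formula for it, nor for the additional integrals $I_{kj}\circ\Psi^{-1}$, and it would be interesting to find algebraic substitutes for the latter. Also, $\Psi$ preserves the spectrum of the Lax matrix, but it is not claimed to preserve the particle positions. Theorem 2 therefore does not address the dual systems generated by the class functions of $g$. The derivation of the real hyperbolic Ruijsenaars-Schneider model by reduction, proposed in \cite{FK}, likewise lies outside the compact setting considered here.

\begin{thebibliography}{99}
\setlength{\parskip}{0pt}

\bibitem{Al} Alekseev, A.: On Poisson actions of compact Lie groups on symplectic manifolds. J. Diff. Geom. {\bf 45}, 241-256 (1997)

\bibitem{AMW} Alekseev, A., Meinrenken, E., Woodward, C.: Linearization of Poisson actions and singular values of matrix products. Ann. Inst. Fourier {\bf 51}, 1691-1717 (2001)

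\bibitem{At} Atiyah, M.F.: Convexity and commuting Hamiltonians. Bull. London Math. Soc. {\bf 14}, 1-15 (1982)

\bibitem{Bo} Boalch, P.P.: $G$-bundles, isomonodromy and quantum Weyl groups. Int. Math. Res. Not. {\bf 2002}, 1129-1166 (2002)

\bibitem{BCR} Bochnak, J., Coste, M., Roy, M.-F.: Real Algebraic Geometry. Springer, 1998

\bibitem{Bol} Bolsinov, A.V.: Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution. Math. USSR Izv. {\bf 38}, 69-90 (1992)

\bibitem{BJ} Bolsinov, A.V., Jovanovi\'c, B.: Non-commutative integrability, moment map and geodesic flows. arXiv:math-ph/0109031

\bibitem{BM} Borel, A., Mostow, G.D.: On semi-simple automorphisms of Lie algebras. Ann. Math. {\bf 61}, 389-405 (1955)

\bibitem{BS} Borel, A., de Siebenthal, J.: Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos. Comment. Math. Helv. {\bf 23}, 200-221 (1949)

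\bibitem{BLM} Bursztyn, H., Lima, H., Meinrenken, E.: Splitting theorems for Poisson and related structures. J. Reine Angew. Math. {\bf 754}, 281-312 (2019)

\bibitem{CJRX} Chen, Z., Jiang, K., Reshetikhin, N., Xiao, H.: Superintegrability of stratified symplectic spaces. arXiv:2609.01953

\bibitem{F19} Feh\'er, L.: Poisson-Lie analogues of spin Sutherland models. arXiv:1809.01529

\bibitem{F24} Feh\'er, L.: Poisson-Lie analogues of spin Sutherland models revisited. arXiv:2402.02990

\bibitem{FF} Feh\'er, L., Fairon, M.: Integrable systems from Poisson reductions of generalized Hamiltonian torus actions. arXiv:2507.12051

\bibitem{FK} Feh\'er, L., Klim\v c\'\i k, C.: Poisson-Lie generalization of the Kazhdan-Kostant-Sternberg reduction. Lett. Math. Phys. {\bf 87}, 125-138 (2009)

\bibitem{GW} Ginzburg, V.L., Weinstein, A.: Lie-Poisson structure on some Poisson Lie groups. J. Amer. Math. Soc. {\bf 5}, 445-453 (1992)

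\bibitem{Ho} Hochgerner, S.: Singular cotangent bundle reduction and spin Calogero-Moser systems. arXiv:math/0411068

\bibitem{KKS} Kazhdan, D., Kostant, B., Sternberg, S.: Hamiltonian group actions and dynamical systems of Calogero type. Comm. Pure Appl. Math. {\bf 31}, 481-507 (1978)

\bibitem{Ko} Kostant, B.: On convexity, the Weyl group and the Iwasawa decomposition. Ann. Sci. \'Ecole Norm. Sup. {\bf 6}, 413-455 (1973)

\bibitem{LN} Li, L.-C., Nie, Z.: Liouville integrability of a class of integrable spin Calogero-Moser systems and exponents of simple Lie algebras. arXiv:1007.3898

\bibitem{MZ} Ma, G., Zhang, J.: Stratified superintegrability of spin Calogero-Moser-Sutherland systems. arXiv:2611.01002

\bibitem{MF} Mishchenko, A.S., Fomenko, A.T.: Euler equations on finite-dimensional Lie groups. Math. USSR Izv. {\bf 12}, 371-389 (1978)

\bibitem{Pr} Procesi, C.: The invariant theory of $n\times n$ matrices. Adv. Math. {\bf 19}, 306-381 (1976)

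\bibitem{Re} Reshetikhin, N.: Degenerate integrability of spin Calogero-Moser systems and the duality with the spin Ruijsenaars systems. Lett. Math. Phys. {\bf 63}, 55-71 (2003)

\bibitem{Ri} Richardson, R.W.: Conjugacy classes in Lie algebras and algebraic groups. Ann. Math. {\bf 86}, 1-15 (1967)

\bibitem{SL} Sjamaar, R., Lerman, E.: Stratified symplectic spaces and reduction. Ann. Math. {\bf 134}, 375-422 (1991)

\bibitem{Th} Thompson, R.C.: Pencils of complex and real symmetric and skew matrices. Linear Algebra Appl. {\bf 147}, 323-371 (1991)

\bibitem{Zu} Zung, N.T.: Torus actions and integrable systems. arXiv:math/0407455

\end{thebibliography}
\end{document}
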